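\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the $p$-adic Lagrange theorem\\ of Saito, Tamura and Yasutomi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\al}{\overline{\alpha}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lagrange's theorem for the $p$-adic continued fraction algorithms of Saito, Tamura and Yasutomi. The same idea proves their periodicity conjecture for cubic fields, and gives a variant of their algorithm which is periodic in every degree.
\end{abstract}

\footnotetext[0]{{\it Key words and phrases.} $p$-adic continued fractions, Lagrange's theorem, periodicity}

\section{Introduction}

Let $p$ be a prime, $\Q_p$ the field of $p$-adic numbers, $\Z_p$ its ring of integers, and $\ord$ the additive valuation. The algorithm of Schneider \cite{S} iterates the map
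\begin{align*}
\xi\longmapsto \frac{p^{\ord(\xi)}}{\xi}-a,
\end{align*}
where the digit $a\in\{1,\ldots,p-1\}$ brings the result into $p\Z_p$. De Weger \cite{W} found quadratic irrationals whose orbits never become periodic. Saito, Tamura and Yasutomi \cite{STY1} obtained periodicity for all quadratic irrationals by inserting suitable units in the numerators. Romeo \cite{Ro} surveys these questions, including the algorithms of Ruban and Browkin.

In higher dimensions, Murru and Terracini \cite{MT} studied a $p$-adic Jacobi--Perron algorithm. Saito, Tamura and Yasutomi \cite{STY} introduced a class of $s$-dimensional algorithms for a field $K=\Q(z)\subset\Q_p$ of degree $s+1$. Their main result is the following theorem on two members $\Phi_1^{[\epsilon,z]}$ and $\Phi_3^{[z]}$ of the class. The definitions are recalled in Sections 2 and 3.

\medskip
\noindent
{\bf Theorem} (\cite[Theorems 5.3 and 5.5]{STY}).
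{\it Let $K=\Q(z)\subset\Q_p$ be quadratic, where $z$ satisfies Condition {\bf H}, and let $\epsilon=\pm1$. For both $\Phi_1^{[\epsilon,z]}$ and $\Phi_3^{[z]}$, the expansion of $\alpha\in K$ is finite if $\alpha\in\Q$, and periodic if $\alpha\notin\Q$.}
\medskip

The proof in \cite{STY}, the only one known to us, first treats the elements $qz$ $(q\in\Q)$ in several cases according to $\ord(q)$. It then reduces a general element to this form by a second division into cases and an expansion of a norm.

In Section 4 we replace both case analyses by one observation: after the first step, the conjugate of a remainder $a+bz$ has absolute value $|b|_p$. It follows that the second remainder already lies on a cycle of length at most two. The calculation of that cycle is taken from the first case of \cite[Lemma 5.2]{STY}. The idea of following the conjugate is classical for real continued fractions, and it is applied to other $p$-adic algorithms in \cite[\S\S 4, 7]{STY1}. No result of these papers is assumed.

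Section 5 is not needed for the theorem above. There we use the same observation to prove Conjecture 1 of \cite{STY} for cubic fields, and to obtain periodicity in every degree for a variant of $\Phi_3^{[z]}$.

\section{Notation and a lemma}

We write $U_p$ for the group of units of $\Z_p$, and $|\alpha|_p:=p^{-\ord(\alpha)}$. If $\alpha=\sum_n c_np^n\in\Q_p$ with $c_n\in\{0,\ldots,p-1\}$, we put
\begin{align*}
\omega_p(\alpha):=c_0,\qquad
\lfloor\alpha\rfloor_p:=\sum_{n\leq0}c_np^n,\qquad
\langle\alpha\rangle_p:=\sum_{n>0}c_np^n.
\end{align*}

An algebraic irrational $z\in p\Z_p$ satisfies {\it Condition} {\bf H} if its monic minimal polynomial $f$ over $\Q$ lies in $\Z_p[x]$, has its coefficient of $x$ in $U_p$, and has its constant term in $p\Z_p$. We fix such a $z$, and put $K:=\Q(z)$ and $s:=[K:\Q]-1$.

Each $\alpha\in K$ has a unique expression
\begin{align*}
\alpha=a_0+\eta,\qquad \eta=a_1z+\cdots+a_sz^s\qquad(a_i\in\Q).
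\end{align*}
We call $\alpha$ {\it normalized} if $\alpha\in p\Z_p$ and $a_0=\lfloor a_0\rfloor_p$. For $\alpha\in K\cap p\Z_p$, the element
\begin{align*}
\rho(\alpha):=\alpha-\langle a_0\rangle_p=\lfloor a_0\rfloor_p+\eta
\end{align*}
is normalized.

\begin{lem}\label{l1}
If $\alpha=a_0+\eta$ is normalized, then $a_0=\lfloor-\eta\rfloor_p$. In particular, $|a_0|_p\leq|\eta|_p$, and $a_0=0$ if $\eta\in p\Z_p$.
\end{lem}

\begin{proof}
Since $a_0\equiv-\eta \pmod{p\Z_p}$, we have $a_0=\lfloor a_0\rfloor_p=\lfloor-\eta\rfloor_p$.
\end{proof}

\section{Specific algorithms}

We describe each algorithm by the map $T$ which sends a remainder to the next one. The $n$-th remainder of $\al\in K^s$ is $\al^{(n)}:=T^n(\al)$. As in \cite{STY}, the expansion is {\it finite} if some remainder is zero, and {\it periodic} if $\al^{(m)}=\al^{(n)}$ for some $m<n$. It is {\it purely periodic} if we can take $m=0$.

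\subsection{The algorithms $\Phi_1^{[\epsilon,z]}$ and $\Phi_3^{[z]}$ for $s=1$}

The corresponding maps $T_1$ and $T_3$ fix $0$. For $\alpha\in K\setminus\{0\}$ we put $\xi:=p^{\ord(\alpha)}/\alpha\in U_p$ and
\begin{align*}
T_1(\alpha):=\rho\bigl(\epsilon\xi-\omega_p(\epsilon\xi)\bigr),\qquad
T_3(\alpha):=\rho\bigl(A(\xi-\omega_p(\xi))\bigr).
\end{align*}
Here $A\in U_p\cap\Q$ is chosen so that the coefficient of $z$ in $A\xi$ is a power of $p$, and $A:=1$ if $\xi\in\Q$. All values of $T_1$ and $T_3$ are normalized. Both maps send rationals to rationals and irrationals to irrationals. The remaining definitions are used only in Section 5.

\subsection{The algorithm $\Phi_3^{[z]}$ for general $s$}

For $\al=(\alpha_1,\ldots,\alpha_s)\in K^s$, let $M(\al)$ be the $s\times s$ matrix whose $i$-th row consists of the coefficients of $z^s,\ldots,z$ in $\alpha_i$. Let $D^*$ be the set of $\al$ for which $M(\al)$ is nonsingular, that is, for which $1,\alpha_1,\ldots,\alpha_s$ is a $\Q$-basis of $K$. For $\al\in D^*$ and $i<s$ we put
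\begin{align*}
k_i:=\max\{\ord(\alpha_s)-\ord(\alpha_i),0\},\qquad
\xi_i:=\frac{p^{k_i}\alpha_i}{\alpha_s},\qquad
\xi_s:=\frac{p^{\ord(\alpha_s)}}{\alpha_s}.
\end{align*}
Then $\xi_i\in\Z_p$ and $\xi_s\in U_p$. Division by $\alpha_s$ takes a basis of $K$ to a basis, so the column vector $G(\al):=(\xi_i-\omega_p(\xi_i))_{1\leq i\leq s}$ is in $D^*$.

A nonsingular rational matrix is {\it $p$-reduced} if it is upper triangular, its diagonal entries are powers of $p$, and every entry above a diagonal entry $p^e$ is in $\Z[1/p]\cap[0,p^e)$. This is the Hermite normal form over the principal ideal domain $\Z_p\cap\Q$. Thus there is a unique $A\in GL(s,\Z_p\cap\Q)$ for which $AM(G(\al))$ is $p$-reduced. Applying $\rho$ to each coordinate, we put
\begin{align*}
T_3(\al):=\rho\bigl(AG(\al)\bigr)\in D^*.
\end{align*}

\noindent
Remark. In \cite[\S 4.4]{STY} the translation $\gamma'$ which performs $\rho$ is printed with the argument $\al$. We evaluate it at $G(\al)$, as is done in the proof of \cite[Theorem 6.2]{STY}.

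\subsection{A variant $\Phi_4^{[z]}$}

Let $\al\in D^*$, $(\beta_1,\ldots,\beta_s):=T_3(\al)$ and $m:=\ord(\beta_s)$. For $i<s$, let $t_i$ be the integer with $0\leq t_i<p^m$ and $t_i\equiv\beta_i\pmod{p^m\Z_p}$. We define
\begin{align*}
T_4(\al):=(\beta_1-t_1,\ldots,\beta_{s-1}-t_{s-1},\beta_s).
\end{align*}
Outside $D^*$ we leave $\Phi_3^{[z]}$ unchanged. Each $t_i$ is divisible by $p$, and the class of \cite[\S 3]{STY} allows translations by $(p\Z_p\cap\Q)^s$. Hence this algorithm, which we call $\Phi_4^{[z]}$, belongs to that class.

\section{Rational and Quadratic Cases}

In this section $s=1$. We write $f=x^2+ux+vp^k$ with $u,v\in U_p\cap\Q$ and $k>0$, and denote the conjugate of $\alpha\in K$ by $\alpha'$. Then $z'=-u-z\in U_p$, and $zz'=vp^k$ gives $\ord(z)=k$.

\begin{lem}\label{l2}
Let $\alpha=a+bz$ $(a,b\in\Q,\ b\neq0)$ be normalized. Then the coefficient of $z$ in $p^{\ord(\alpha)}/\alpha$ is in $U_p$.
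\end{lem}

\begin{proof}
Lemma \ref{l1} gives $|a|_p\leq|bz|_p<|bz'|_p$, so $|\alpha'|_p=|a+bz'|_p=|b|_p$. Since $1/\alpha=(a-bu-bz)/(\alpha\alpha')$ and $\alpha\alpha'\in\Q$, the coefficient is
\begin{align*}
-\frac{p^{\ord(\alpha)}}{\alpha}\cdot\frac{b}{\alpha'},
\end{align*}
which is a product of two units.
\end{proof}

\begin{thm}\label{t1}
Consider the $\Phi_1^{[\epsilon,z]}$ expansion of $\alpha\in K$. If $\alpha\in\Q$, then $\alpha^{(1)}=0$. If $\alpha\notin\Q$, then $\alpha^{(4)}=\alpha^{(2)}$.
\end{thm}

\begin{proof}
By Lemma \ref{l1}, the only normalized rational number is $0$. This proves the first assertion.

Let $\alpha\notin\Q$. By Lemma \ref{l2} applied to $\alpha^{(1)}$, the coefficient of $z$ in $\alpha^{(2)}$ is some $q\in U_p\cap\Q$. Hence $\alpha^{(2)}=qz$ by Lemma \ref{l1}. For every $q\in U_p\cap\Q$ we have $p^k/(qz)=-(u+z)/(vq)$, so Lemma \ref{l1} gives
\begin{align*}
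T_1(qz)=-\frac{\epsilon}{vq}\,z.
\end{align*}
The map $q\mapsto-\epsilon/(vq)$ is an involution of $U_p\cap\Q$. Therefore $\alpha^{(4)}=\alpha^{(2)}$.
\end{proof}

We have shown that every irrational orbit enters the set $(U_p\cap\Q)z$, on which $T_1$ is an involution. This also gives \cite[Corollary 5.4]{STY}.

\begin{cor}\label{c1}
The $\Phi_1^{[\epsilon,z]}$ expansion of $\alpha\in K\setminus\Q$ is purely periodic exactly when $\alpha/z\in U_p\cap\Q$.
\end{cor}

\begin{thm}\label{t2}
Consider the $\Phi_3^{[z]}$ expansion of $\alpha\in K$. If $\alpha\in\Q$, then $\alpha^{(1)}=0$. If $\alpha\notin\Q$, then $\alpha^{(n)}=z$ for all $n\geq2$.
\end{thm}

\begin{proof}
If $\alpha\in\Q$, then $\alpha^{(1)}$ is rational and normalized, so it is $0$. Let $\alpha\notin\Q$ and $n\geq2$. The coefficient of $z$ in $\alpha^{(n)}$ is a power of $p$ by definition, and a unit by Lemma \ref{l2} applied to $\alpha^{(n-1)}$. Hence it is $1$, and $\alpha^{(n)}=z$ by Lemma \ref{l1}.
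\end{proof}

This completes the proof of the theorem in Section 1.

\medskip
\noindent
{\bf Example.} Let $p=3$, $f=x^2+x+3$ and $\epsilon=1$. The orbit of $1+z$ under $T_1$ is
\begin{align*}
1+z\ \mapsto\ 2-\frac z3\ \mapsto\ \frac z5\ \mapsto\ -5z\ \mapsto\ \frac z5\ \mapsto\ \cdots.
\end{align*}
Thus the bound $2$ in Theorem \ref{t1} is attained by both the preperiod and the period.

\section{Multidimensional Cases}

Now let $s$ be arbitrary. We treat all the other conjugates of $z$ at once. Write $f=(x-z)g$ with $g\in\Z_p[x]$ monic, and put
\begin{align*}
B:=\Z_p[x]/(g)\ \subset\ V:=\Q_p[x]/(g).
\end{align*}
Let $z'$ be the class of $x$, and let $\alpha\mapsto\alpha'$ be the ring homomorphism $K\to V$ with $z\mapsto z'$. For $r\in p\Z_p$, Condition {\bf H} gives $g(r)\in U_p$. Since $z'-r$ divides $g(z')-g(r)=-g(r)$, it is a unit of $B$.

Put $\delta(\alpha):=\alpha'-\alpha\in V$. The map $\delta$ is $\Q$-linear and vanishes on $\Q$. For $j\geq1$, $\delta(z^j)$ is the unit $z'-z$ times a monic polynomial of degree $j-1$ in $z'$ over $\Z_p$. Hence $\delta(z^s),\ldots,\delta(z)$ is a $\Z_p$-basis of $B$. In this basis, the coordinates of $\delta(\alpha_i)$ form the $i$-th row of $M(\al)$.

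For $M\in GL(s,\Q_p)$, let $\ord(M)$ be the least order of an entry, and put
\begin{align*}
d(M):=-\ord(M)-\ord(M^{-1}).
\end{align*}
Both orders are unchanged if $M$ is multiplied on either side by an element of $GL(s,\Z_p)$. Also $d(cM)=d(M)$ for $c\in\Q_p\setminus\{0\}$.

\begin{lem}\label{l3}
Let $\al\in D^*$, and suppose that $\alpha_s=a+p^ez$ $(a\in\Q,\ e\in\Z)$ is normalized. Put $M:=M(T_3(\al))$ and
\begin{align*}
N:=p^{-e}\operatorname{diag}(p^{k_1},\ldots,p^{k_{s-1}},1)\,M(\al).
\end{align*}
Then the following hold.
\begin{enumerate}
\item[(1)] $M=PNQ$ for some $P,Q\in GL(s,\Z_p)$.
\item[(2)] $\ord(M)\geq-d(M)$ and $\ord(M^{-1})\geq-d(M)$.
\item[(3)] The first diagonal entry of $M$ is $p^h$ with $h\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{l1}, $\alpha_s=p^e(z-r)$ with $r\in p\Z_p\cap\Q$.

(1) From the definition of $\delta$ we get
\begin{align*}
\alpha_s'\,\delta(\xi_i)=p^{k_i}\delta(\alpha_i)-\xi_i\,\delta(\alpha_s)\quad(i<s),\qquad
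\alpha_s'\,\delta(\xi_s)=-\xi_s\,\delta(\alpha_s).
\end{align*}
Since $\xi_i\in\Z_p$ and $\xi_s\in U_p$, the right-hand sides arise from the rows of $p^eN$ by row operations invertible over $\Z_p$. On the left, multiplication by $\alpha_s'=p^e(z'-r)$ is $p^e$ times a $\Z_p$-linear automorphism of $B$. Hence $M(G(\al))$ has the required form, and so does $M=AM(G(\al))$.

(2) The last row of $N$ is $(0,\ldots,0,1)$, and therefore so is that of $N^{-1}$. By (1), $\ord(M)\leq0$ and $\ord(M^{-1})\leq0$. The sum of these two orders is $-d(M)$.

(3) The polynomial $(f(x)-f(r))/(x-r)\in\Q[x]$ is monic of degree $s$, and its value at $z$ is $-f(r)/(z-r)$. So the coefficient of $z^s$ in $\xi_s$ is $-p^{\ord(z-r)}/f(r)$. This is a unit, because $f(r)=(r-z)g(r)$. Thus the first column of $M(G(\al))$ is not in $(p\Z_p)^s$, and neither is the first column $(p^h,0,\ldots,0)^T$ of $M$.
\end{proof}

We expand $\al\in D^*$ by $\Phi_3^{[z]}$ or by $\Phi_4^{[z]}$, and put $M_n:=M(\al^{(n)})$ and $d_n:=d(M_n)$. For either algorithm, $M_{n+1}=M(T_3(\al^{(n)}))$. If $n\geq1$, then $M_n$ is $p$-reduced and $\alpha_s^{(n)}$ is normalized, so Lemma \ref{l3} applies to $\al^{(n)}$.

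\begin{lem}\label{l4}
If the sequence $\{d_n\}$ is bounded above, then the expansion of $\al$ is periodic.
\end{lem}

\begin{proof}
Let the integer $L$ be an upper bound, and let $n\geq2$. By Lemma \ref{l3}(2), all entries of $M_n$ and $M_n^{-1}$ have order at least $-L$. So the diagonal entries of $M_n$ are at most $p^L$, and all its entries lie in the finite set $p^{-L}\Z\cap[0,p^L]$. By Lemma \ref{l1}, $M_n$ determines $T_3(\al^{(n-1)})$, and hence $\al^{(n)}$. Thus there are only finitely many distinct remainders.
\end{proof}

\begin{thm}\label{t3}
Let $K$ be cubic. Then the $\Phi_3^{[z]}$ expansion of every $\al\in D^*$ is periodic.
\end{thm}

\begin{proof}
Let $-z=\sum_ic_ip^i$ be the $p$-adic expansion. Since $z$ is irrational, there is an $L>d_2$ with $c_L\neq0$. By Lemma \ref{l4}, it is enough to show that $d_n<L$ implies $d_{n+1}<L$ for $n\geq2$.

Suppose that $n\geq2$ and $d_n<L$. By Lemma \ref{l3}(2) and (3),
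\begin{align*}
M_n=\begin{pmatrix}p^h&b\\0&p^e\end{pmatrix},\qquad h\leq0,\qquad -e\leq d_n<L.
\end{align*}
Lemma \ref{l1} gives
\begin{align*}
\alpha_2^{(n)}=p^ez+\lfloor-p^ez\rfloor_p=-\sum_{i>-e}c_ip^{i+e}.
\end{align*}
The index $L$ occurs in this sum, so $\ord(\alpha_2^{(n)})\leq L+e$. Both coordinates of $\al^{(n)}$ are in $p\Z_p$, so the exponent $k_1$ attached to $\al^{(n)}$ satisfies $0\leq k_1<L+e$.

For a $2\times2$ matrix we have $d(M)=\ord(\det M)-2\ord(M)$. Put $t:=\min\{h,\ord(b)\}$. Then $d_n=h+e-2\min\{t,e\}\geq h+e-2t$, and Lemma \ref{l3}(1) yields
\begin{align*}
d_{n+1}&=h+k_1+e-2\min\{t+k_1,\,e\}\\
&=\max\{h+e-2t-k_1,\ h+k_1-e\}\\
&\leq\max\{d_n,\ k_1-e\}<L.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{t4}
Let $K$ have any degree $s+1\geq2$. Then the $\Phi_4^{[z]}$ expansion of every $\al\in D^*$ is periodic.
\end{thm}

\begin{proof}
For $n\geq1$, the definition of $T_4$ gives $\ord(\alpha_i^{(n)})\geq\ord(\alpha_s^{(n)})$ for all $i$. So all the exponents $k_i$ attached to $\al^{(n)}$ vanish. By Lemma \ref{l3}(1), $d_{n+1}=d_n$, and Lemma \ref{l4} applies.
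\end{proof}

\noindent
Remark. Lemma \ref{l3} also gives the periodic family of \cite[Theorem 6.2]{STY}. Suppose that $\alpha_s=z$, that every $\alpha_i$ has constant coefficient $0$, and that $M(\al)\in GL(s,\Z_p)$. Then $e$ and all $k_i$ vanish. Hence $M(T_3(\al))$ is a $p$-reduced matrix in $GL(s,\Z_p)$, which must be the identity. By Lemma \ref{l1}, $T_3(\al)=(z^s,\ldots,z)$. This vector satisfies the same hypotheses, so it is fixed by $T_3$.

\section{Conjecture}

Conjecture 1 of \cite{STY} asserts that, for every $s$, the $\Phi_3^{[z]}$ expansion of every $\al\in D^*$ is periodic. Theorems \ref{t2} and \ref{t3} prove it for $s=1$ and $s=2$. We have not proved it for $s\geq3$, since Theorem \ref{t4} concerns a different algorithm. By Lemma \ref{l4}, what remains is to bound $d_n$ along each orbit.

\end{document}
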